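\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\vs}{\varsigma}
\newcommand{\e}{\varepsilon}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}

\title[Extreme diffusion in the plane]{Extreme diffusion in an isotropic planar random medium: a freezing transition beyond the critical scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

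\begin{abstract}
We study Brownian particles released from a point in an isotropic planar velocity field that is white in time. We consider the quenched probability of lying outside the circle of radius $vt$ at time $t$. Along a fixed direction the environment becomes visible at a critical time $N_v$, where the critical 2d stochastic heat flow appears. We prove that the tail across the circle is still asymptotically deterministic at that time, and that it has its own transition at the later time $\tau_cN_v\log N_v$. Beyond this time its limit is a positive stable law, whose index $\alpha<1$ is determined by the fractional moments of the stochastic heat flow.

Consequently, the farthest of many particles has Gumbel fluctuations whose width is multiplied by $1/\alpha$, and the two farthest particles leave in the same direction with probability $1-\alpha$. The main step is a sharp tail estimate. We obtain it by finding a convex structure in the long wavelengths of the velocity field and applying Ehrhard's inequality.
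\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When many particles diffuse in one random medium, the bulk of the cloud looks Gaussian. The medium shows itself at the edge of the cloud, which is governed by the far tail of the \emph{quenched} law of one particle, that is, its law given the environment. In one dimension this tail is described by the KPZ equation and the Tracy--Widom law.

In two dimensions, Drillick and Parekh \cite{DP25} located a \emph{critical scale} at distance of order $t/\sqrt{\log t}$ and proved Gaussian fluctuations below it. Drillick, Hou and Parekh \cite{DHP26} then showed that the critical 2d stochastic heat flow (SHF) appears at that scale. Both papers look in a fixed direction. The farthest particle, however, is free to choose its direction. Problems 6 and 7 of \cite{DP25} ask whether the tail across a circle shows new behavior, and how the extreme particle is distributed.

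We answer these questions for a class of isotropic flows.
\begin{enumerate}
\item The tail across a circle is asymptotically equal to its mean below and throughout the critical window.
\item There is a \emph{second critical scale}, later by a logarithmic factor, beyond which this tail has a stable limit law. To our knowledge this is the first limit law for the quenched distribution of such a planar model beyond the critical window.
\item On both sides of this transition, we find the limiting law of the distances and directions of the extreme particles.
\end{enumerate}

\subsection{Background}
Barraquand and Corwin \cite{BC17} found Tracy--Widom fluctuations in the large deviations of a solvable one-dimensional walk. The crossover from the bulk was predicted in \cite{LDT17,BLD20}. It was proved for sticky Brownian motion in \cite{DDP24}, where the maximum of many particles converges to a Gumbel variable shifted by the KPZ equation. In the plane, the tail across a circle has been studied numerically in \cite{AHC25}.

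The SHF was constructed in \cite{CSZ23} as a limit of directed polymers and characterized in \cite{Tsa24}. Its mass in a bounded region decays exponentially in time \cite{BCT25}. Its mean at large times therefore comes from rare peaks, and these peaks drive the transition found here.

\subsection{Definition and assumptions for the model}

\begin{ass}\label{a1}
The function $c:\R^2\to[0,\infty)$ is smooth, radial, positive definite and supported in the unit ball, with $0<c(0)<1$. The velocity field $V=(V^1,V^2)$ is centered Gaussian, with
$$\E[V^i(s,x)V^j(s',y)]=\delta_{ij}\,\delta(s-s')\,c(x-y).$$
\end{ass}

A particle solves the It\^o equation
$$dX_s=V(ds,X_s)+\sqrt{1-c(0)}\,dW_s,\qquad X_0=0,$$
where $W$ is an independent Brownian motion. This is the Kraichnan model; see \cite{Kun90} for the underlying stochastic flow. We write $P^\omega$ for the law of $X$ given $V$, and $\P,\E$ for the average over all randomness. Under $\P$, the particle is a standard Brownian motion. Set
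$$q:=\frac{c}{1-c},\qquad \kappa:=\int_{\R^2}q,\qquad g_s(x):=\frac{e^{-|x|^2/2s}}{2\pi s}.$$

\subsection{Setup and main results}
For $\vs\in\R^2$ with $|\vs|=v$, define the \emph{tilted flow}
\begin{equation}\label{tilt}
Z^\vs_{s,s'}(x,y)\,dy:=e^{\vs\cdot(y-x)+v^2(s'-s)/2}\,P^\omega\big(X_{s'}-\vs s'\in dy\,\big|\,X_s=x+\vs s\big).
\end{equation}
These kernels compose, are independent over disjoint time intervals, and have mean $g_{s'-s}(y-x)$. We write $Z_s:=Z^\vs_{0,s}$. We use $\mu Z$, $Z\phi$ and $\mu Z\phi$ for integration in the first variable, the second variable, and both. Let $\cZ_m(dx,dy)$ be the SHF on $[0,m]$ with parameter $0$. We rely on the following case of the continuum universality theorem of \cite{DHP26}.

\begin{thmA}[\cite{DHP26}, diffusion in a random medium]
There is a time scale $N=N_v\asymp\exp(4\pi/(\kappa v^2))$ such that, for all $m>0$ and $f,\phi\in C_c(\R^2)$, as $v\to0$,
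$$N^{-1}f(\cdot/\sqrt N)\,Z_{mN}\,\phi(\cdot/\sqrt N)\Rightarrow \cZ_m(f,\phi).$$
\end{thmA}

The tuning in \cite{DHP26} is expressed through a principal eigenvalue, formed from the potential $v^2c$ and the Green operator, up to time $N$, of the gap between two particles. Here the gap has generator $(1-c)\Delta$, and the eigenvalue is $\kappa v^2(\log N+O(1))/4\pi$. This gives the stated order of $N_v$. The critical window is $t\asymp N_v$.

Our observable is the tail across an arc,
$$Q_t(\vartheta):=P^\omega\big(|X_t|>vt,\ \arg X_t\in[0,2\pi\vartheta)\big),\qquad \vartheta\in[0,1].$$
Its mean is $\vartheta e^{-v^2t/2}$. Throughout, $t\to\infty$ and $v=v_t\to0$.

\begin{thm}[Self-averaging through the critical window]\label{main1}
There is $\tau_0>0$ such that, if $v\ge1/\log t$ and $t\le\tau_0N_v\log t$, then $e^{v^2t/2}Q_t(1)\to1$ in $L^1$.
\end{thm}

\begin{defn}\label{index}
Let $B:=[-\frac12,\frac12)^2$. For $p\in(0,1]$ and $\tau>0$, set
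$$\Lambda(p):=\lim_{m\to\infty}\frac1m\log\E\big[\cZ_m(B,B)^p\big],\qquad
\zeta(\tau):=\min_{0<p\le1}\frac{\frac12+\tau\Lambda(p)}{p},\qquad
\tau_c:=\frac1{2\Lambda'(1-)},$$
where $m$ runs over the integers. Let $\alpha(\tau)$ be the minimizer.
\end{defn}

We will show that the limit exists, that $0<\tau_c<\infty$, and that the minimizer is unique. For $\tau\le\tau_c$ one has $\alpha=1$ and $\zeta=\frac12$. For $\tau>\tau_c$ one has $\alpha\in(0,1)$ and $\zeta<\frac12$. None of these quantities depends on $c$.

Let $\sigma_\alpha$ be the subordinator with $\E e^{-y\sigma_\alpha(\vartheta)}=e^{-\vartheta y^\alpha}$. In particular $\sigma_1(\vartheta)=\vartheta$.

\begin{thm}[Main result: the freezing transition]\label{main2}
Suppose that $t/(N_v\log t)\to\tau\in(0,\infty)$, and let $\alpha=\alpha(\tau)$. There are deterministic numbers $b_t=t^{\zeta(\tau)-1/2+o(1)}$ such that
$$\Big(\frac{e^{v^2t/2}Q_t(\vartheta)}{b_t}\Big)_{\vartheta\in[0,1]}\Rightarrow\big(\sigma_\alpha(\vartheta)\big)_{\vartheta\in[0,1]}$$
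in finite-dimensional distributions.
\end{thm}

Thus a particle conditioned to be outside the circle has an asymptotically uniform direction when $\tau\le\tau_c$. When $\tau>\tau_c$, the quenched law of its direction converges to an atomic measure with Poisson--Dirichlet weights.

\begin{thm}[The extreme particles]\label{main3}
In the setting of Theorem \ref{main2}, let $X^1,\dots,X^k$ be independent given $V$, where $k=\lfloor e^{v^2t/2}/b_t\rfloor$. The point process formed by
$$\Big(v(|X^i_t|-vt),\ \tfrac1{2\pi}\arg X^i_t\Big),\qquad 1\le i\le k,$$
converges to the Cox process directed by $e^{-x}dx\otimes d\sigma_\alpha$. Moreover,
$$\P\Big(\max_{i\le k}|X^i_t|\le vt+\frac xv\Big)\to\exp(-e^{-\alpha x}).$$
The probability that the directions of the two farthest particles differ by less than $\e$ tends to $1-\alpha$, as $t\to\infty$ and then $\e\to0$.
\end{thm}

Here $t\sim\frac\kappa{2\pi}\log k\,\log\log k$, which is the order predicted in Problem 7 of \cite{DP25}. The random shift asked about there is $\log\sigma_\alpha(1)$. It becomes nontrivial only once the SHF parameter $\log(t/N_v)$ exceeds $\log\log t+\log\tau_c$.

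\subsection{Intuition and ideas of the proof}\leavevmode

\textbf{1. A random energy model on the circle.} The circle splits into about $v\sqrt t=t^{1/2+o(1)}$ sectors that see nearly independent environments. Each sector carries an SHF run for time $t/N_v\approx\tau\log t$. Its normalized mass has $p$-th moment $t^{\tau\Lambda(p)+o(1)}$. Balancing this against the number of sectors leads to Definition \ref{index}.

\textbf{2. Convexity in the long wavelengths.} A stable limit requires ratios of tail probabilities up to a factor $1+o(1)$, which exponents alone do not give. The logarithm of a transition probability is not convex in $V$. We show, however, that wavelengths above $t^{1/3}$ act as a scalar potential, up to a polynomially small error. The free energy is convex in this potential. Ehrhard's inequality then turns the slope of the rate function into an exact tail index.

\textbf{3. The short wavelengths cannot produce a peak alone.} The previous step requires a peak to remain unlikely after conditioning on the short wavelengths. We prove that this conditioning has no effect on the SHF limit.

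\subsection{The broader picture and some open problems}
We do not reach fixed speeds $v$. There we conjecture that the farthest particle still has Gumbel fluctuations, on a diverging scale. We expect that one can take $b_t=1$ for all $\tau<\tau_c$, but we prove this only for $\tau<\tau_0$. Isotropy is essential, since on a lattice far fewer directions contribute. The scalar form of the covariance is used to make the second moment estimates explicit.

\subsection{Previously known results}
The transition is of the type found in Derrida's random energy model \cite{Der81,BKL02,BBM05}. Stable limits for spatial averages in \emph{static} random potentials appear in \cite{GS15,BMR17,KKY26}. For the SHF on exponentially large regions, \cite{BCT25} proves extinction on one range of scales and averaging on another, and conjectures that the transition is sharp.

Our fractional moment coarse-graining follows \cite{CV06,Lac10}. The logarithmic energy in Section \ref{sec4} comes from \cite{BN26}. The concavity of Gaussian quantiles is due to Ehrhard \cite{Ehr83}, and was applied to lower tails in \cite{PV18}. Our splitting of the noise is related to the conditional Gaussian structure of the SHF \cite{CT25} and to its noise sensitivity \cite{GT25,CD25}.

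\medskip
\noindent\textbf{Outline.} Section \ref{sec2} gives second moment bounds and proves Theorem \ref{main1}. Section \ref{sec3} constructs the convex approximation. Section \ref{sec4} proves large deviation bounds for one sector. Section \ref{sec5} proves the sharp tail estimate and Theorems \ref{main2} and \ref{main3}.

We write $|\mu|$ for the mass of a measure and $\|\cdot\|$ for the $L^2$ norm. A quantity is $t^{-\infty}$ if it is smaller than every negative power of $t$.

\section{The tilted two-point motion and the sector decomposition}\label{sec2}

\subsection{Second moment bounds}
The function $U_s=Z_{s,T}\phi$ solves the backward It\^o equation
\begin{equation}\label{spde}
-dU=\tfrac12\Delta U\,ds+V(ds,\cdot+\vs s)\cdot(\nabla+\vs)U.
\end{equation}
Hence $\E[Z_s\otimes Z_s]$ has generator $\frac12\Delta_x+\frac12\Delta_{x'}+c(x-x')(\nabla_x+\vs)\cdot(\nabla_{x'}+\vs)$. In the variables $r=x-x'$ and $z=(x+x')/2$, this is
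\begin{equation}\label{gen}
\mathcal A=H+\tfrac14(1+c)\Delta_z+c\,\vs\cdot\nabla_z,\qquad H:=(1-c)\Delta_r+v^2c.
\end{equation}
The operator $H$ is self-adjoint for the weight $w=1/(1-c)$, with quadratic form $-\int|\nabla u|^2+v^2\int qu^2$.

Let $G_\lambda$ be the kernel of $(\lambda-\Delta)^{-1}$. For $\lambda\le1$ one has $\sup G_\lambda*q\le\frac\kappa{4\pi}\log\frac1\lambda+C$. So there is a constant $K$ such that, for $K\le N\le N_v$ and $\lambda:=K/N$,
\begin{equation}\label{form}
v^2\sup G_\lambda*q\le1-v^2,\qquad v^2\int qu^2\le(1-v^2)\int\big(|\nabla u|^2+\lambda u^2\big).
\end{equation}
The second bound follows from the first by Schur's test for $q^{1/2}G_\lambda q^{1/2}$. Put
$$L(r):=1+\log_+\big(\sqrt N/(1+|r|)\big).$$

\begin{lem}\label{kernel}
For $K\le N\le N_v$, $s\ge N$ and every finite measure $\mu$,
\begin{align}
\E[Z_s(x,y)Z_s(x',y')]&\le Ce^{Ks/N}N^{-2}L(x-x')L(y-y'),\label{k1}\\
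\E\|\mu Z_s\|^2+\E\|Z_s\mu\|^2&\le Ce^{Ks/N}N^{-1}(\log N)^2|\mu|^2.\label{k2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{form}, $H\le\lambda$. Let $u=e^{NH/2}f$ with $\|f\|\le1$. The spectral theorem gives $\|u\|\le C$ and $\|Hu\|\le C/N$. In particular $u$ is bounded. We have
$$u=G_\lambda*(\lambda u-wHu)+v^2G_\lambda*(qu).$$
The first term is at most $CN^{-1/2}$ in absolute value, since $\|G_\lambda\|\le C\sqrt N$. Then \eqref{form} gives $v^2\|u\|_\infty\le CN^{-1/2}$. Substituting back,
$$|u|\le CN^{-1/2}(1+G_\lambda*q)\le CN^{-1/2}L.$$
Writing $e^{sH}=e^{NH/2}e^{(s-N)H}e^{NH/2}$, we conclude that the kernel of $e^{sH}$ is at most $Ce^{\lambda s}N^{-1}L(r)L(r')$. Integrating out the center of mass yields \eqref{k2}.

In the Feynman--Kac formula for \eqref{gen}, the variable $z_s$ is Gaussian given the path of $r$. Its variance per coordinate is at least $s/2$, so its density is at most $C/N$. This yields \eqref{k1}.
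\end{proof}

\subsection{Forgetting the source}
All directions share the environment near the origin. We now remove this dependence. From here on $1/\log t\le v\le C/\sqrt{\log t}$, which holds in all three theorems. Let $s_0\in[e^{\sqrt{\log t}},t^{1/10}]$, and set
$$\pi(A):=P^\omega(X_t\in A),\qquad \pi'(A):=\E\big[\pi(A)\,\big|\,V|_{[s_0,t]}\big].$$

\begin{lem}\label{source}
Suppose that $s_0=t^{o(1)}$ and $A=A_t\subset\{|y|>vt-C/v\}$. Then $\E|\pi(A)-\pi'(A)|=o(e^{-v^2t/2})$. If moreover $\pi'(A)/\beta_t$ is tight for some deterministic $\beta_t\ge t^{-C}e^{-v^2t/2}$, then $(\pi(A)-\pi'(A))/\beta_t\to0$ in probability.
\end{lem}

\begin{proof}
Let $s_1=s_0^2$. Let $\rho$ be the quenched density of $X_{s_1}$, and let $\rho'$ be its conditional mean given $V|_{[s_0,s_1]}$. We claim that, uniformly in $|y|\le2vs_1$,
\begin{equation}\label{short}
\E\rho(y)^2\le Cg_{s_1}(y)^2,\qquad \E|\rho(y)-\rho'(y)|^2=o\big(g_{s_1}(y)^2\big).
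\end{equation}
Use the tilt $\vs=y/s_1$, so that $\rho(y)/g_{s_1}(y)=2\pi s_1Z^\vs_{0,s_1}(0,0)$. Let
$$J^\vs_s(x,x'):=\E[Z^\vs_{0,s}(x,0)Z^\vs_{0,s}(x',0)].$$

Let $r$ be the diffusion generated by $(1-c)\Delta$, and put $T=\int_0^sc(r_u)du$. By Nash's inequality, the transition density of $r$ at time $u$ is at most $C/u$. Expand $T^k$ as an integral over ordered times. Bound the density across the longest time gap by $C(k+1)/s$, and integrate the other gaps using reversibility. This gives, as a density at $0$,
$$\mathbf E[T^k;\ r_s\in d0]\le Cs^{-1}k!\,(k+1)^2(C\log s)^k.$$
In \eqref{gen}, the tilt adds the weight $e^{|\vs|^2T}$ and shifts the conditional mean of $z_s$ by $\vs T$. The conditional density of $z_s$ is at most $C/s$, and its gradient is at most $Cs^{-3/2}$. Since $v^2\log s_1\to0$, we get, uniformly for $s\in[s_1/2,s_1]$,
$$J^\vs_s=J^0_s+o(s_1^{-2}),\qquad J^0_s\le Cs_1^{-2}.$$
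The function $J^0$ solves a uniformly parabolic equation without lower order terms. The Krylov--Safonov H\"older estimate therefore gives
$$J^0_{s_1}(0,0)-\int (g_{s_0}\otimes g_{s_0})\,J^0_{s_1-s_0}=o(s_1^{-2}).$$
As $\E|\rho-\rho'|^2=\E\rho^2-\E\rho'^2$, this proves \eqref{short}.

Now $\pi(A)=\int\rho F$ and $\pi'(A)=\int\rho'F$, where $F(y)=P^\omega(X_t\in A\mid X_{s_1}=y)$ is independent of $(\rho,\rho')$. By Gaussian bounds for the Brownian bridge, the region $|y|>2vs_1$ contributes $t^{-\infty}e^{-v^2t/2}$ in mean. Discard it, and put $\pi''=\int_{|y|\le2vs_1}g_{s_1}F$. Then \eqref{short} gives
$$\E\big[|\pi(A)-\pi'(A)|\,\big|\,F\big]\le o(1)\pi'',$$
which proves the first assertion. By \eqref{short} and the Paley--Zygmund inequality, $\P(\pi'(A)\ge\pi''/2\mid F)\ge1/C$. Hence $\pi''/\beta_t$ is tight, which proves the second.
\end{proof}

\subsection{Sectors}\label{sectors}
Let $\ell=\lceil\log^2t\rceil$, and let $M\asymp v\sqrt t$ be a multiple of $\ell^2+\ell$. Cut $\{|y|>vt\}$ into $M$ congruent sectors $A_j$. Let $\vs_j$ be the vector of length $v$ along the axis of $A_j$. By \eqref{tilt},
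\begin{equation}\label{Y}
Y_j:=Me^{v^2t/2}\pi'(A_j)=g_{s_0}Z^{\vs_j}_{s_0,t}\,\phi_j,\qquad \phi_j(y):=Me^{-\vs_j\cdot y}\mathbf 1_{A_j}(y+\vs_jt).
\end{equation}
The sequence $(Y_j)$ is cyclically stationary with mean one. On $A_j$, at distance $\varrho$ outside the circle, $\vs_j\cdot y=(1+o(1))v\varrho+O(1)$. Consequently,
\begin{equation}\label{phi}
\|\phi_j\|_\infty\le CM,\qquad \|\phi_j\|_1\asymp t,\qquad \int_{\sqrt NB}\phi_j\ge N/C\quad\text{for }\sqrt t\le N\le t.
\end{equation}

Let $Y^{\rm loc}_j$ be the contribution to $Y_j$ of paths with $|X_u-\vs_ju|\le\sqrt u\log t$ for all $u\in[s_0,t]$. Then $\E(Y_j-Y_j^{\rm loc})=t^{-\infty}$, and $Y_j^{\rm loc}$ depends only on $V$ in that tube. Since $c$ has range one, we obtain two facts for large $t$, provided that $t/N\le C\log t$.
\begin{enumerate}
\item[(I1)] Two families of $Y_j^{\rm loc}$ at angular distance at least $s_0^{-1/3}$ are independent.
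\item[(I2)] Two families at least $\ell$ sectors apart are independent given $V|_{[0,2N]}$.
\end{enumerate}
Indeed, at time $u$ the axes of the tubes are at distance at least of order $vus_0^{-1/3}$ in the first case, and $u\ell/\sqrt t$ in the second. These are much larger than $\sqrt u\log t$ for $u\ge s_0$ and $u\ge2N$, respectively.

Let $\mu_j$ be the restriction of $g_{s_0}Z^{\vs_j}_{s_0,2N}$ to $\{|y|\le\sqrt{2N}\log t\}$. By \eqref{k1},
\begin{equation}\label{mu}
\E|\mu_j|^2\le(\log t)^C.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\tau_0=1/(3K)$, $N=\min(N_v,t/4)$ and $s_0=e^{\sqrt{\log t}}$. By \eqref{k1} and \eqref{phi}, $\E Y_j^2\le t^{1/3+o(1)}$. Also $\E[Y_j^{\rm loc}\mid V|_{[0,2N]}]\le C|\mu_j|$. So (I1), (I2) and \eqref{mu} give
$$\operatorname{Var}\Big(\frac1M\sum_jY^{\rm loc}_j\Big)\le\frac{\ell\,t^{1/3+o(1)}}M+s_0^{-1/3}(\log t)^C\to0.$$
Now apply Lemma \ref{source}.
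\end{proof}

From now on $N=N_v$ and $n:=t/N=(\tau+o(1))\log t$. Thus $N=t^{1+o(1)}$, $M=t^{1/2+o(1)}$ and $\kappa v^2\log t\to4\pi$. For $a\in\mathbb Z^2$, put
$$B_a:=\sqrt N(a+B),\qquad \xi_m(a):=N^{-1}\mathbf 1_{B_0}Z_{mN}\mathbf 1_{B_a}.$$
By Theorem A and a first moment approximation, $\xi_m(a)\Rightarrow\cZ_m(B,a+B)$. For fixed $m$, these variables are bounded in $L^2$ by \eqref{k1}.

\section{A convex approximation from the long wavelengths}\label{sec3}

Fix a radial probability density $\theta\asymp(1+|x|)^{-3}$ whose Fourier transform is nonnegative, Lipschitz and compactly supported. For example, convolve the Poisson kernel with a radial Schwartz density whose Fourier transform is nonnegative and compactly supported. Set
$$R=t^{1/3},\qquad \theta_R=R^{-2}\theta(\cdot/R),\qquad c_\lo=\Big(\frac12\int c\Big)\theta_R,\qquad c_\hi=c-c_\lo.$$
For large $t$, both $c_\lo$ and $c_\hi$ are positive definite. We may therefore write $V=V_\hi+V_\lo$, with independent summands having these covariances.

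Let $\hat Z$ be the flow obtained from \eqref{spde} by replacing $V_\lo\cdot(\nabla+\vs)$ with $V_\lo\cdot\vs$. Equivalently, $\hat Z$ is the tilted flow of a particle driven by $V_\hi$ with molecular diffusivity $1-c_\hi(0)$, whose path is weighted by
\begin{equation}\label{wick}
\exp\Big(\int_s^{s'}\vs\cdot V_\lo(du,X_u)-\tfrac12v^2c_\lo(0)(s'-s)\Big).
\end{equation}
Its mean is again the heat kernel. Its relative two-point operator is $(1-c_\hi)\Delta+v^2c$. Since $c/(1-c_\hi)\le q$, the proof of Lemma \ref{kernel} applies to $\hat Z$, with $2K$ in the exponent.

\subsection{Advection by the long wavelengths is negligible}

\begin{lem}\label{close}
For fixed $m$ and $f,\phi\in L^2$,
$$\E|f(Z_{mN}-\hat Z_{mN})\phi|^2\le C_mt^{-1/10}\|f\|^2\|\phi\|^2.$$
\end{lem}

\begin{proof}
The semigroups $\E[Z\otimes\hat Z]$ and $\E[\hat Z\otimes\hat Z]$ have generators $\mathcal A+\mathcal B$, where respectively
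$$\mathcal B=-c_\lo(\nabla_x+\vs)\cdot\nabla_{x'}\qquad\text{and}\qquad\mathcal B=-c_\lo(\nabla_x\cdot\nabla_{x'}+\vs\cdot\nabla_x+\vs\cdot\nabla_{x'}).$$
Work in $L^2(\R^4)$ with weight $w$. By \eqref{form} and integration by parts,
$$\langle u,\mathcal Au\rangle\le\lambda\|u\|^2-C^{-1}v^2\|\nabla u\|^2,\qquad|\langle u',\mathcal Bu\rangle|\le CR^{-2}(\|\nabla u'\|+\|u'\|)\|\nabla u\|.$$
Let $u$ and $\hat u$ be the solutions for $\mathcal A$ and $\mathcal A+\mathcal B$ started from $\phi\otimes\phi$. Since $R^{-2}\ll v^2$ and $R^{-4}v^{-2}\ll1/N$, the energy inequality gives
$$\int_0^{mN}\|\nabla\hat u\|^2ds\le C_mv^{-2}\|\phi\|^4.$$
The difference solves $\partial_s(\hat u-u)=\mathcal A(\hat u-u)+\mathcal B\hat u$. Hence
$$\partial_s\|\hat u-u\|^2\le3\lambda\|\hat u-u\|^2+CR^{-4}N\|\nabla\hat u\|^2.$$
Gronwall's lemma gives $\|\hat u-u\|\le C_mt^{-1/6+o(1)}\|\phi\|^2$ at time $mN$. Pair with $f\otimes f$ and expand the square.
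\end{proof}

\subsection{The limit is independent of the short wavelengths}

\begin{lem}\label{indep}
For fixed $m$, $a$ and $p\in(0,1]$, we have $\E[\xi_m(a)^p\mid V_\hi]\to\E[\cZ_m(B,a+B)^p]$ in $L^{1/p}$.
\end{lem}

\begin{proof}
\textbf{Step 1: $V_\hi$ alone is subcritical.} Let $q_\hi=c_\hi/(1-c_\hi)$, so that $q_\hi\le q-c_\lo/4$. We claim that for some $\delta>0$,
\begin{equation}\label{sub}
v^2\int q_\hi u^2\le(1-\delta)\int|\nabla u|^2+\lambda\int u^2.
\end{equation}
On the unit ball, $(\theta_R*u)^2\le C\int c_\lo u^2$. The part of $u-\theta_R*u$ with frequencies above $1$ has $L^2$ norm at most $\|\nabla u\|$. By Cauchy--Schwarz, the square of the remaining part is pointwise at most
$$\frac{\|\nabla u\|^2}{(2\pi)^2}\int_{|k|\le1}\frac{|1-\hat\theta(Rk)|^2}{|k|^2}dk=\Big(\frac{\log R}{2\pi}+O(1)\Big)\|\nabla u\|^2.$$
Since $\kappa v^2\log R/2\pi\to\frac23$, it follows that
$$v^2\int qu^2\le\frac34\int|\nabla u|^2+Cv^2\int c_\lo u^2.$$
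Average this with \eqref{form}, giving it a small fixed weight. This proves \eqref{sub}.

\textbf{Step 2: the past.} Let $f\ge0$ be smooth with compact support. Put
$$\rho_s=N^{-1}f(\cdot/\sqrt N)Z_s,\qquad\bar\rho_s=\E[\rho_s\mid V_\hi],\qquad u_s(r)=(1-c_\hi(r))\int\E[\bar\rho_s(x+r)\bar\rho_s(x)]dx.$$
Then $\partial_su=H_\hi u$, where $H_\hi=(1-c_\hi)\Delta+v^2c_\hi$. The quadratic form of $4\lambda-H_\hi$ is at most $CN^{-2}$ at $u_0$. By the spectral theorem it is at most $C_mN^{-2}$ at $u_s$ for $s\le mN$. By \eqref{sub} and then \eqref{form}, $v^2\int qu_s^2\le C_mN^{-2}$. Therefore
\begin{equation}\label{past}
\E\iint c(x-x')\bar\rho_s(x)\bar\rho_s(x')\,dx\,dx'\le\frac{C_m}{vN}.
\end{equation}

\textbf{Step 3: the future.} The field $U_s=Z_{s,mN}1$ is stationary with mean one. It\^o's formula gives
$$-\partial_s\E[U\log U]=-\tfrac12(1-c(0))\,\E\frac{|\nabla U|^2}U+\tfrac12c(0)v^2.$$
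We have $\E[U\log U]\ge0$ and $(\E|\nabla U|)^2\le\E[|\nabla U|^2/U]$. Hence
\begin{equation}\label{future}
\int_0^{mN}\big(\E|(\nabla+\vs)U_s|\big)^2ds\le C_mv^2N.
\end{equation}

\textbf{Step 4: the variance.} Let $F$ be a smooth Lipschitz function of finitely many variables
$$F_i=\int\rho_{mN}(y)e^{\beta_i\cdot y/\sqrt N}dy,\qquad\beta_i\in\R^2.$$
By \eqref{tilt}, $F_i$ is a fixed multiple of the total mass for the tilt $\vs+\beta_i/\sqrt N$ and the initial profile $f(x)e^{\beta_i\cdot x}$. The slack in \eqref{form} shows that Steps 1--3 hold for these tilts too.

The Malliavin derivative of such a total mass at time $s$ is a translate of $\rho_s(\nabla+\vs)U_s$, with the corresponding tilt. Given $V_\hi|_{[0,s]}$, its modulus has mean $\bar\rho_s\,\E|(\nabla+\vs)U_s|$. The seminorm defined by $c_\hi$ is dominated by the one defined by $c$. The latter is monotone on nonnegative functions. Thus the Clark--Ocone formula, \eqref{past} and \eqref{future} give
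$$\operatorname{Var}\E[F\mid V_\hi]\le C\,\frac{v^2N}{vN}\to0.$$

Linear combinations of exponentials are dense in $L^1$ of a Gaussian measure. So $\xi_m(a)$ is approximated in $L^1$, uniformly in $t$, by linear combinations of the $F_i$ with a suitable $f$. Also, $x^p$ is a uniform limit of smooth Lipschitz functions. This proves convergence in probability. Boundedness in $L^{2/p}$ completes the proof.
\end{proof}

\subsection{From exponents to exact tails}

\begin{lem}\label{ehr}
Let $S=S_t$ and let $\cG=\cG_t$ be a $\sigma$-field. Suppose that, given $\cG$, the variable $S$ is a finite positive mixture of Wick exponentials of a Gaussian field independent of $\cG$. Suppose that $u=u_t$ and constants $\alpha,\delta,C>0$ satisfy
$$\P(S>u)\ge t^{-C},\qquad \E S^\alpha\le t^{o(1)}u^\alpha\P(S>u),\qquad \E\big[\P(S>u\mid\cG)^2\big]\le t^{-\delta}\P(S>u).$$
Then $\P(S>yu)/\P(S>u)\to y^{-\alpha}$ for each $y\ge1$.
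\end{lem}

\begin{proof}
Write $G(x)=\P(S>ue^x\mid\cG)=1-\Phi(\psi(x))$, where $\Phi$ is the standard normal distribution function. We first note that $\psi$ is concave. The conditional mean of $S$ given $\cG$ and finitely many Gaussian coordinates is log-convex in those coordinates. For it, concavity follows from Ehrhard's inequality \cite{Ehr83}: $\Phi^{-1}$ of the Gaussian measure is concave along Minkowski combinations of convex sets. Martingale convergence and right continuity pass this property to $S$.

Let $\P^*$ have density $G(0)/\P(S>u)$ with respect to $\P$. The assumptions give
$$\E^*G(0)\le t^{-\delta},\qquad\E^*[1/G(0)]\le t^C,\qquad\E^*[G(x)/G(0)]\le t^{o(1)}e^{-\alpha x}.$$
Fix a small $\eta>0$ and put $x_\pm=\pm\eta\log t$. By Markov's inequality, with $\P^*$-probability tending to one,
$$t^{-C-1}\le G(0)\le t^{-\delta/2},\qquad G(x_\pm)\le G(0)\,t^{\mp\alpha\eta+\eta^2}.$$
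On this event $\psi(0)\asymp\sqrt{\log t}$ and $\psi(x_\pm)>0$. The Gaussian tail asymptotics give
$$\psi(x_\pm)^2\ge\psi(0)^2+2(\pm\alpha\eta-2\eta^2)\log t,$$
and hence
$$\psi(x_\pm)\ge\psi(0)+(\pm\alpha\eta-C'\eta^2)\frac{\log t}{\psi(0)},$$
with $C'$ independent of $\eta$. For fixed $x>0$, concavity places the slope of $\psi$ on $[0,x]$ between its slopes on $[0,x_+]$ and $[x_-,0]$. Therefore
$$\frac{\alpha-C'\eta}{\psi(0)}\le\frac{\psi(x)-\psi(0)}x\le\frac{\alpha+C'\eta}{\psi(0)}.$$
It follows that $G(x)/G(0)=e^{-(\alpha+O(\eta))x+o(1)}$ on this event. The ratio always lies in $[0,1]$. Take $\E^*$, and then let $\eta\to0$.
\end{proof}

\section{Large deviations for one sector}\label{sec4}

\subsection{Upper bounds}
For a measure $\mu$ and $p\in(0,1]$, let $\cN_p(\mu)=\sum_a\mu(B_a)^p$. This functional is increasing, concave and subadditive, and $|\mu|^p\le\cN_p(\mu)$. Let $Z'$ be a flow driven by $V_\hi$ and an independent copy of $V_\lo$, with any tilt of length $v$.

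\begin{prop}\label{upper}
The limit $\Lambda$ exists and is convex. It satisfies $\Lambda(1)=0$ and
$$-C\min(p,1-p)\le\Lambda(p)<0,\qquad0<p<1.$$
For $p\in(0,1]$ and $\e>0$, for all large $t$, all $s\ge0$ and all $\mu$,
\begin{equation}\label{u1}
\E\,\cN_p(\mu Z_s)\le C_{p,\e}\,e^{(\Lambda(p)+\e)s/N}\cN_p(\mu).
\end{equation}
The same bound holds for $\hat Z$. If $p,p'>0$ and $p+p'\le1$, then also
\begin{equation}\label{u2}
\E\big[\cN_p(\mu Z_s)\,\cN_{p'}(\mu'Z'_s)\big]\le C_{p,p',\e}\,e^{(\Lambda(p)+\Lambda(p')+\e)s/N}\cN_p(\mu)\,\cN_{p'}(\mu').
\end{equation}
\end{prop}

\begin{proof}
Cut $[0,(m+1)N]$ into a \emph{gap} of length $N$ followed by a \emph{block} of length $mN$. Jensen's inequality replaces the flow in the gap by the heat kernel. On $B_a$ we have $\mu*g_N\le CN^{-1}\sum_{a'}e^{-|a-a'|}\mu(B_{a'})$. Subadditivity then gives
\begin{equation}\label{step}
\E\,\cN_p(\mu Z_{(m+1)N})\le C_p\,\cN_p(\mu)\sum_a\E\xi_m(a)^p,
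\end{equation}
with $C_p$ independent of $m$. The terms of the sum are dominated by $(\E\xi_m(a))^p$. Hence the sum converges to
$$\Sigma_m(p):=\sum_a\E\cZ_m(B,a+B)^p.$$

Apply \eqref{step} to the output of an earlier block and let $t\to\infty$. This gives $\Sigma_{m+m'+1}\le C_p\Sigma_m\Sigma_{m'}$, so $m^{-1}\log\Sigma_m$ converges. The SHF inherits shear invariance from the mollified heat equation \cite{Tsa24}. Thus $\cZ_m(B,a+B)$ is stochastically dominated by $e^{2|a|/m-|a|^2/2m}\cZ_m(B,B)$. It follows that
$$\E\cZ_m(B,B)^p\le\Sigma_m(p)\le C_pm\,\E\cZ_m(B,B)^p.$$
So $\Lambda(p)=\lim m^{-1}\log\Sigma_m(p)$ exists. Clearly $\Lambda(1)=0$, and H\"older's inequality gives convexity.

Interpolating the first moment between the $p$-th and the second, and using \eqref{k1}, gives $\Lambda(p)\ge-C(1-p)$. By \cite[Theorem 1.1]{BCT25}, $\E\cZ_m(\R^2,B)^p$ decays exponentially for $p<1$. Hence $\Lambda(p)<0$.

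By \cite[Theorem 1.1]{BN26}, the free energy of the planar lattice polymer is at least $-C/N$, where $N$ is its critical time scale. By Jensen's inequality, its $p$-th moment decays at rate at most $Cp/N$. The proof of \eqref{step} also applies to that polymer, whose blocks converge to the SHF up to a change of units \cite{CSZ23}. Thus $\log(C_p\Sigma_m(p))\ge-Cp(m+1)$, which gives $\Lambda(p)\ge-Cp$.

To get \eqref{u1}, fix a large $m$ and iterate \eqref{step}. The leftover time costs a constant, by Jensen's inequality. By Lemma \ref{close}, the blocks of $\hat Z$ have the same limits, so \eqref{u1} holds for $\hat Z$ too.

For \eqref{u2}, the function $x^py^{p'}$ is jointly concave, so the gap is treated as before. The blocks of $Z$ and $Z'$ are independent given $V_\hi$. By H\"older's inequality, whatever their starting cells and tilts, the sum in \eqref{step} is replaced by at most
$$\sum_a\big\|\E[\xi_m(a)^p\mid V_\hi]\big\|_{L^{1/p}}\ \sum_a\big\|\E[\xi_m(a)^{p'}\mid V_\hi]\big\|_{L^{1/p'}}.$$
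Lemma \ref{indep} and the same domination show that this tends to $\Sigma_m(p)\Sigma_m(p')$. Iterate as before.
\end{proof}

It follows that $h:=\Lambda'(1-)\in(0,\infty)$, and that the minimum defining $\zeta$ is attained. By convexity, all minimizers are below $1$ if $\tau>\tau_c$. The point $1$ is a minimizer if $\tau\le\tau_c$, and it is the only one if $\tau<\tau_c$.

Let $\mathcal T=[2N,(\lfloor n\rfloor-2)N]$. Define $\hat Y_j$ and $Y_j'$ by using $\hat Z$ and $Z'$, respectively, during $\mathcal T$ in \eqref{Y}. All estimates below are uniform in $s_0\in[e^{\sqrt{\log t}},t^{1/10}]$.

\begin{cor}\label{moments}
For $p\in(0,1]$,
$$\E Y_j^p\le t^{\tau\Lambda(p)+o(1)},\qquad\E|Y_j-\hat Y_j|^p\le t^{\tau\Lambda(p)-p/50+o(1)}.$$
If $p+p'\le1$, then $\E[Y_j^p(Y'_{j'})^{p'}]\le t^{\tau\Lambda(p)+\tau\Lambda(p')+o(1)}$ for all $j,j'$. If $j$ and $j'$ are at least $\ell$ sectors apart, then
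\begin{equation}\label{pair}
\E\big[(Y_j^{\rm loc}Y_{j'}^{\rm loc})^p\big]\le t^{2\tau\Lambda(p)+o(1)}.
\end{equation}
\end{cor}

\begin{proof}
On the last interval of length $N$, use Jensen's inequality and $\E[\mu Z_N\phi_j]\le Cn|\mu|$. The first and third bounds then follow from \eqref{u1} and \eqref{u2}. The same argument gives
$$\E\big[(Y_j^{\rm loc})^p\,\big|\,V|_{[0,2N]}\big]\le t^{\tau\Lambda(p)+o(1)}\cN_p(\mu_j).$$
Since $\cN_p(\mu_j)\le C(\log t)^2(1+|\mu_j|)$, (I2) and \eqref{mu} yield \eqref{pair}.

For the second bound, switch from $Z$ to $\hat Z$ on one interval of length $N$ at a time. Each of the at most $n$ resulting terms contains a product $D=Z(Z-\hat Z)\tilde Z$ over three consecutive intervals, where $\tilde Z$ is $Z$ or $\hat Z$. Let $\mu$ be supported in $B_0$. By \eqref{k2} and Lemma \ref{close},
$$\E|\mu D(y)|\le t^{-1/20+o(1)}|\mu|/N.$$
Also $\E|\mu D|\le2\mu*g_{3N}$ pointwise. Taking the geometric mean,
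$$\E\int_{B_a}|\mu D(y)|\,dy\le Ct^{-1/50}e^{-|a|/2}|\mu|.$$
By subadditivity, $D$ multiplies the mean of $\cN_p$ of any measure by at most $Ct^{-p/50}$. Apply \eqref{u1} before and after $D$.
\end{proof}

\subsection{A matching lower bound}

\begin{prop}\label{lower}
Suppose that $p\in(0,1)$ and $x$ is a subgradient of $\Lambda$ at $p$, or that $(p,x)=(1,h)$. Then, for each $\e>0$ and all large $t$,
$$\P(Y_j>e^{n(x-\e)})\ge e^{-n(px-\Lambda(p)+\e)}.$$
\end{prop}

\begin{proof}
The case $p=1$ follows by letting $p\uparrow1$, so assume $p<1$. Fix $\eta>0$. Choose points $p_1<p<p_2$ where $\Lambda$ is differentiable, and put $x_i=\Lambda'(p_i)$ and $I_i=p_ix_i-\Lambda(p_i)$. Then $x=\gamma x_1+(1-\gamma)x_2$ for some $\gamma\in[0,1]$. If the $p_i$ are close enough to $p$, then
$$\gamma I_1+(1-\gamma)I_2\le px-\Lambda(p)+\eta.$$

Under the law tilted by $\cZ_m(B,B)^{p_i}$, the variable $m^{-1}\log\cZ_m(B,B)$ converges in probability to $x_i$, by Chernoff's bound. Fix a large $m$ and write $\xi=\xi_m(0)$. Undoing the tilt and using weak convergence, we get for large $t$
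$$\P(\xi>e^{m(x_i-\eta)})\ge2e^{-m(I_i+\eta)}.$$

Define the energy of a block by
$$\mathcal E=N^{-2}\int_{B_0^4}Z_{mN}(x,y)Z_{mN}(x',y')L(x-x')L(y-y').$$
The region where both factors $L$ are at most $m^2$ contributes at most $m^4\xi^2$. By \eqref{k1}, the rest has mean at most $Ce^{Km}m^4e^{-2m^2}$. Call a block \emph{$i$-good} if $\xi>e^{m(x_i-\eta)}$ and $\mathcal E\le2m^4\xi^2$. For large $m$, Markov's inequality shows that this has probability at least $e^{-m(I_i+\eta)}$.

Place $k=n/(m+1)+O(1)$ blocks in $[s_0,t]$, separated by gaps of length $N$. Let the two end gaps have lengths between $N$ and $C_mN$. Let $Y^\circ\le Y_j$ be the contribution of paths that lie in $B_0$, in the moving frame, at both ends of every gap. Write $\varphi=N^{-1}\int_{B_0}\phi_j\ge1/C$. Averaging over the gaps, the heat kernel lower bound and \eqref{k1} give
\begin{align*}
\E[Y^\circ\mid\text{blocks}]&\ge C_m^{-1}C^{-k}\varphi\prod_{l\le k}\xi^{(l)},\\
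\E[(Y^\circ)^2\mid\text{blocks}]&\le C_mC^k(\log N)^2\varphi^2\prod_{l\le k}\mathcal E^{(l)},
\end{align*}
where $C$ does not depend on $m$.

Require the first $\lfloor\gamma k\rfloor$ blocks to be $1$-good and the others to be $2$-good. Independence and the Paley--Zygmund inequality give
$$\P\big(Y_j>C_m^{-1}C^{-k}e^{km(x-\eta)}\big)\ge\frac{e^{-km(px-\Lambda(p)+2\eta)}}{C_m(\log N)^2(Cm^4)^k}.$$
Since $n\asymp\log N$, the claim follows by taking $\eta$ small and then $m$ large.
\end{proof}

\section{Sharp tails and proofs of the main results}\label{sec5}

Divide the sectors into $M'=M/(\ell^2+\ell)=t^{1/2+o(1)}$ groups of $\ell^2$ consecutive sectors, separated by corridors of $\ell$ sectors. Let $S_i$ be the sum of the $Y_j$ in the $i$-th group, and put $S=S_1$. Write $\zeta=\zeta(\tau)$. For now let $\alpha$ be any minimizer, so that
\begin{equation}\label{balance}
\tau\Lambda(\alpha)=\alpha\zeta-\tfrac12.
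\end{equation}

\subsection{The sharp tail estimate}

\begin{prop}\label{ratio}
If $u=t^{\zeta+o(1)}$ and $\P(S>u)\ge t^{-1/2-o(1)}$, then
$$\frac{\P(S>yu)}{\P(S>u)}\to y^{-\alpha}\qquad\text{for every }y>0.$$
\end{prop}

\begin{proof}
Define $\hat S$ and $S'$ from $\hat Y_j$ and $Y_j'$. Let $\cG$ be generated by $V_\hi$ and by $V_\lo$ outside $\mathcal T$. By \eqref{wick}, $\hat S$ has the form required in Lemma \ref{ehr}. Corollary \ref{moments} and \eqref{balance} give $\E\hat S^\alpha\le u^\alpha t^{-1/2+o(1)}$. They also give $\delta>0$ such that
\begin{equation}\label{transfer}
\P(|S-\hat S|>t^{-\delta}u)\le t^{-1/2-\delta}.
\end{equation}

Fix $\e\in(0,1)$. We apply Lemma \ref{ehr} to $\hat S$ at the level $\e u$. Its first two assumptions now hold. For the third, $\E[\P(\hat S>\e u\mid\cG)^2]$ is the probability that two conditionally independent copies of $\hat S$ exceed $\e u$. By \eqref{transfer} and Corollary \ref{moments}, it is at most
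$$2t^{-1/2-\delta}+\P(S>\e u/2,\ S'>\e u/2)\le2t^{-1/2-\delta}+t^{\tau\Lambda(p)+\tau\Lambda(p')-(p+p')\zeta+o(1)}$$
whenever $p+p'\le1$.

If $\alpha<1$, take $p=\alpha$ and $p'=\min(\alpha,1-\alpha)$. Convexity gives $\Lambda(p')\le(p'/\alpha)\Lambda(\alpha)$, so the last exponent is at most $-\frac12-\frac{p'}{2\alpha}+o(1)$. If $\alpha=1$, take $p=p'=\frac12$. The exponent is then $-\frac12+2\tau\Lambda(\frac12)+o(1)$. In both cases it stays below $-\frac12$ by a fixed amount, as required.

Lemma \ref{ehr} and \eqref{transfer} now give the claim for $y>\e$, and $\e$ is arbitrary.
\end{proof}

\begin{cor}\label{quantile}
If $\tau\ge\tau_c$, then the minimizer $\alpha$ is unique, and
$$b_*:=\inf\{u:M'\P(S>u)\le1\}=t^{\zeta+o(1)}.$$
Moreover, $M'\P(S>yb_*)\to y^{-\alpha}$ for each $y>0$.
\end{cor}

\begin{proof}
If $\tau>\tau_c$, then $\zeta/\tau$ is a subgradient of $\Lambda$ at $\alpha$. If $\tau=\tau_c$, then $\zeta/\tau=h$. So Proposition \ref{lower} provides $u_*=t^{\zeta+o(1)}$ with $\P(S>u_*)\ge t^{-1/2-o(1)}$. Proposition \ref{ratio} applies at $u_*$ for every minimizer, which proves uniqueness.

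Markov's inequality gives $b_*\le t^{\zeta+o(1)}$. For the converse, let $\delta_t\to0$. Proposition \ref{ratio} applies to every sequence $u\in[t^{-\delta_t}u_*,u_*]$, and hence uniformly on this interval. So each decrease of $u$ by a factor $e$ in this interval multiplies $\P(S>u)$ by at least $e^{\alpha/2}$. If $\delta_t\to0$ slowly enough, we get $M'\P(S>t^{-\delta_t}u_*)>1$. Thus $b_*=t^{\zeta+o(1)}$.

Finally, apply Proposition \ref{ratio} at $b_*/2$. For every $\e>0$ we have
$$M'\P(S>b_*)\le1<M'\P(S>(1-\e)b_*),$$
which fixes the normalization.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
We will find $b=t^{\zeta+o(1)}$ such that
\begin{equation}\label{goal}
b^{-1}\sum_{j\le\vartheta M}Y_j\Rightarrow\sigma_\alpha(\vartheta)
\end{equation}
in finite-dimensional distributions. Lemma \ref{source} then gives the theorem with $b_t=b/M$.

We may replace each $Y_j$ by $Y_j^{\rm loc}$, since the error is $t^{-\infty}$ in mean. Recall that the $o(1)$ terms in our exponents are uniform in $s_0$. Choose $s_0=t^{o(1)}$ so large that $s_0^{1/4}$ exceeds the finitely many factors $t^{o(1)}$ that accompany $s_0^{-1/3}$ below.

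\medskip
\textbf{The case $\tau>\tau_c$.} Let $b=\Gamma(1-\alpha)^{1/\alpha}b_*$, so that
$$M'\P(S>yb)\to\frac{y^{-\alpha}}{\Gamma(1-\alpha)}.$$
Call two groups neighbors if their angular distance is below $s_0^{-1/3}$. By (I1), each $S_i$ is independent of the family of its non-neighbors. By \eqref{pair} and \eqref{balance},
$$\sum_{i\ne i'\text{ neighbors}}\P(S_i>\e b,\ S_{i'}>\e b)\le M'^2s_0^{-1/3}t^{-1+o(1)}\to0.$$
The sum of the products of the two marginal probabilities also vanishes. The Chen--Stein theorem \cite{AGG89} shows that the points $(i/M',S_i/b)$ converge to a Poisson process on $[0,1]\times(0,\infty)$ with intensity
$$d\vartheta\otimes\frac{\alpha y^{-\alpha-1}}{\Gamma(1-\alpha)}\,dy.$$
This is the process of jumps of $\sigma_\alpha$.

It remains to control the small summands. Choose $\delta_t\to0$ so slowly that
$$M'b^{-1}\E[S;\ S\le t^{-\delta_t}b]\le M'b^{-\alpha}t^{-(1-\alpha)\delta_t}\E S^\alpha\to0.$$
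Fix $\alpha'\in(\alpha,1)$. Proposition \ref{ratio} holds uniformly for $u\in[t^{-\delta_t}b,b]$. It gives $M'\P(S>u)\le C(b/u)^{\alpha'}$ on that interval. Consequently, for $0<\e\le1$,
\begin{equation}\label{small}
\limsup M'\E[\min(S/b,\e)]\le C\e^{1-\alpha'}.
\end{equation}
This proves \eqref{goal} with the corridors omitted.

\medskip
\textbf{The case $\tau\le\tau_c$.} Here $\alpha=1$ and $\zeta=\frac12$. Define $b$ by
$$M'\E[\min(S/b,1)]=1.$$
Clearly $b\le M$. If $\tau=\tau_c$, then $b\ge b_*$. If $\tau<\tau_c$, Proposition \ref{lower} gives $\E\min(S,t^{\tau h})\ge t^{-o(1)}$, where $\tau h<\frac12$. In both cases $b=t^{1/2+o(1)}$.

We claim that $M'\P(S>\e b)\to0$ for each $\e\in(0,1)$. Otherwise it is at least $\gamma>0$ along a subsequence. Proposition \ref{ratio} then gives, for every $\e'<\e$,
$$1\ge\int_{\e'}^\e M'\P(S>yb)\,dy\ge(\gamma\e-o(1))\log(\e/\e').$$
This is impossible for small $\e'$.

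So we can choose $\e_t\to0$ with $M'\P(S>\e_tb)\to0$. With high probability, $\sum_iS_i/b$ equals $\sum_i\min(S_i/b,\e_t)$. The mean of the latter sum tends to one. By (I1) and \eqref{pair}, its variance is at most
$$\e_t+M'^2s_0^{-1/3}t^{-1+o(1)}\to0.$$
The same argument applies to the groups in any fixed arc. This again proves \eqref{goal} with the corridors omitted.

\medskip
\textbf{The corridors.} Let $S^\circ$ be the sum over one corridor. A group contains $\lfloor\ell/2\rfloor$ rotated copies $S^\circ_k$ of it, mutually at least $\ell$ sectors apart. Put $x_k=\min(S_k^\circ/b,1)$. Then
$$\min(S/b,1)\ge\sum_kx_k-\sum_{k<k'}x_kx_{k'}.$$
Since $x_k\le(S_k^\circ/b)^\alpha$, \eqref{pair} gives $\E[x_kx_{k'}]\le t^{-1+o(1)}$. In both cases above, $M'\E\min(S/b,1)$ is bounded. Hence $M'\E x_1\le C/\ell+o(1)\to0$. The corridors are therefore negligible, and \eqref{goal} follows. \qed

\subsection{Proof of Theorem \ref{main3}}
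We first show that moving the circle by $x/v$ multiplies the tail by $e^{-x}$. Fix $x\in\R$. Define $Y_j^x$ and $\phi_j^x$ as in \eqref{Y}, using the radius $vt+x/v$ and an extra factor $e^x$.

Let $d=x\vs_j/v^2$. The functions $\phi_j^x$ and $\phi_j(\cdot-d)$ have the same exponential weight. Their supports differ by strips of width $t^{-1+o(1)}$ along the arc and $t^{-1/2+o(1)}$ along the sides. So their $L^1$ distance is $t^{o(1)}$.

Put $\chi=\phi_j(\cdot-d)-\phi_j$ and $\chi_s=g_s*\chi$. By \eqref{phi},
$$\|\chi_N\|_\infty\le C|d|N^{-3/2}t\le t^{-1/2+o(1)}.$$
Also $v\|\chi_s\|\le|x|\,\|\nabla g_s*\phi_j\|$. The energy identity for the heat equation gives
$$\int_0^N\|(\nabla+\vs_j)\chi_s\|^2ds\le C_x\|\phi_j\|^2\le t^{3/2+o(1)}.$$
By It\^o's formula, $\mu Z_{2N}\chi-\mu Z_N\chi_N$ is the stochastic integral over $s\in[N,2N]$ of $(\mu Z_s)(\nabla+\vs_j)\chi_{2N-s}$. By \eqref{k1}, its variance is at most $t^{-1/2+o(1)}|\mu|^2$. Combining these bounds,
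$$\E|\mu Z_{2N}(\phi^x_j-\phi_j)|\le t^{-1/4+o(1)}|\mu|.$$

Apply this on $[t-2N,t]$ and apply \eqref{u1} before that time. With \eqref{balance}, we obtain
$$\E\Big(b^{-1}\sum_j|Y_j^x-Y_j|\Big)^\alpha\le Mb^{-\alpha}t^{\tau\Lambda(\alpha)-\alpha/4+o(1)}\to0.$$
By \eqref{goal} and Lemma \ref{source}, it follows that
$$k\,P^\omega\big(|X_t|>vt+x/v,\ \arg X_t\in[0,2\pi\vartheta)\big)\Rightarrow e^{-x}\sigma_\alpha(\vartheta),$$
jointly for finitely many pairs $(x,\vartheta)$.

The particles are independent given $V$. Poisson approximation therefore gives convergence to the stated Cox process, on every set $(x,\infty)\times[0,1]$. The probability that this set is empty tends to
$$\E\exp(-e^{-x}\sigma_\alpha(1))=\exp(-e^{-\alpha x}).$$
In the limit, the directions of the two highest points are conditionally independent samples from $d\sigma_\alpha/\sigma_\alpha(1)$. They coincide with probability equal to the expected sum of the squared Poisson--Dirichlet weights, which is $1-\alpha$. \qed

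\end{document}
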